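\documentclass{amsart}
\usepackage{amssymb,amsthm}
\begin{document}

\newcommand{\zeroh}{\hat{0}}
\newcommand{\oneh}{\hat{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\In}{\operatorname{In}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title[Semidistrim lattices]
{Galois graphs and quotients of semidistrim lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Semidistrim lattices, trim lattices, Galois graphs,
lattice quotients, rowmotion}

\begin{abstract}
In this paper, we settle two problems of Defant and Williams on
semidistrim lattices, a common generalization of semidistributive
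lattices and trim lattices. The first asks whether a quotient of a
semidistrim lattice must be semidistrim. The answer is no: we construct
a semidistrim lattice with 46 elements which has a quotient with no
join-prime element. We show that a lack of join-primes is the only
possible obstruction, and that rowmotion is defined on every quotient.

The second problem asks which directed graphs are Galois graphs of
semidistrim lattices. We give a non-recursive characterization, and we
show that recognizing these graphs is coNP-complete. In contrast, the
Galois graphs of trim lattices are characterized by a condition on their
induced paths with four vertices, and can be recognized in polynomial
time.
\end{abstract}
\maketitle

\section{Introduction}

By Birkhoff's theorem [Bi], a finite distributive lattice is determined
by a directed graph, namely the order relation on its join-irreducibles.
Much of this picture survives for two larger classes, the
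semidistributive lattices and the trim lattices of Thomas [Th]. Neither
class contains the other. Defant and Williams [DW] introduced
{\it semidistrim} lattices to unite them. A semidistrim lattice is
determined by a directed graph, called its Galois graph. Its elements are
indexed in two ways by the independent sets of this graph, and comparing
the two indexings gives a permutation of the lattice called rowmotion.
Products and intervals of semidistrim lattices are semidistrim.

Two basic problems are left open in the final section of [DW]. The first
is whether every quotient of a semidistrim lattice is semidistrim. The
corresponding statement holds for finite semidistributive lattices, and
also for trim lattices [TW1, Lemma 3.10]. The second is to characterize
the Galois graphs of semidistrim lattices. Such characterizations were
given by Markowsky for extremal lattices [Ma], and by Reading, Speyer and
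Thomas for semidistributive lattices [RST]. This paper solves both
problems.

Let us fix some terminology. Every lattice in this paper is finite. A
join-irreducible $j$ covers a unique element $j_*$, and a
meet-irreducible $m$ is covered by a unique element $m^*$. We say that
$j$ and $m$ are {\it matched} if
$$j\not\leq m,\qquad j_*\leq m,\qquad j\leq m^*.$$
(This is the double arrow relation of formal concept analysis [GW].) A
{\it pairing} is a bijection $\kappa$ from the join-irreducibles to the
meet-irreducibles such that every $j$ is matched with $\kappa(j)$. A
{\it prime pair} in a lattice $L$ is a pair $(j,m)$ such that $L$ is the
disjoint union of $[\zeroh,m]$ and $[j,\oneh]$. The elements $j$ which
occur in prime pairs are the {\it join-prime} elements.

\begin{definition}
A lattice is {\it uniquely paired} if it has exactly one pairing
$\kappa$. Its {\it Galois graph} then has the join-irreducibles as
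vertices, with an edge $j\to j'$ whenever $j\not\leq\kappa(j')$.
\end{definition}

A semidistrim lattice is a uniquely paired lattice which can be taken
apart recursively along prime pairs, subject to some compatibility
conditions. The full definition is recalled in Section 2.

We first treat trim lattices. We show that an acyclic graph is the Galois
graph of a trim lattice exactly when each of its induced paths on four
vertices is accompanied by a suitable fifth vertex (Theorem 1). This
turns the lattice-theoretic criterion of Thomas and Williams [TW1] into a
test which runs in time polynomial in the size of the graph.

We then isolate the part of the definition of semidistrim which does not
mention prime pairs, and call it {\it coherence}. A lattice is
semidistrim if and only if its graph is coherent and each of its
nontrivial intervals has a prime pair (Theorem 2). Coherence passes to
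quotients, and so does the indexing by independent sets (Theorem 3).
Prime pairs do not: there is a semidistrim lattice with 46 elements which
has a quotient with 39 elements and no prime pair (Theorem 4). This
answers the first problem.

Finally, we use this example to show that deciding whether a graph is the
Galois graph of a semidistrim lattice is coNP-complete (Theorem 5). Thus,
unless $\mathrm{NP}=\mathrm{coNP}$, the characterization in Theorem 2
cannot be replaced by one in the style of [Bi], [Ma] or [RST].

\section{Lattices and their graphs}

All our arguments are carried out in terms of graphs, so we start by
setting up the dictionary between graphs and lattices. This material is
standard; see [Ma], [TW1] and [DW].

By a {\it graph} we mean a finite directed graph $G$ with no repeated
edges and with a loop $x\to x$ at every vertex. Loops are disregarded
when we speak of cycles, sources, sinks and independent sets. We write
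$G[W]$ for the subgraph induced on $W$, and we put
$$\Out(x)=\{y\mid x\to y\},\qquad \In(y)=\{x\mid x\to y\}.$$
Note that $x$ belongs to both $\Out(x)$ and $\In(x)$.

Let $\cL(G)$ be the lattice of all unions of sets $\Out(x)$, including
the empty union, ordered by inclusion. The join in $\cL(G)$ is union. Put
$j_x=\Out(x)$, and let $m_y$ be the largest element of $\cL(G)$ which
does not contain $y$. Thus $S\leq m_y$ if and only if $y\notin S$. In
particular, $j_x\leq m_y$ if and only if $x\not\to y$, and $m_y\leq m_x$
if and only if $\In(x)\subseteq\In(y)$. Every element is a join of some
of the $j_x$ and a meet of some of the $m_y$.

\begin{proposition}[{[Ma]}] Let $L$ be a lattice with elements
$j_x\not\leq m_x$, for $x\in V$, such that every element of $L$ is a join
of some of the $j_x$ and a meet of some of the $m_x$. Define a graph $G$
on $V$ by $x\to y$ if $j_x\not\leq m_y$. Then
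$u\mapsto\{y\mid u\not\leq m_y\}$ is an isomorphism from $L$ to $\cL(G)$.
\end{proposition}

In particular, a uniquely paired lattice is recovered from its Galois
graph. It also follows that reversing every edge of $G$ replaces $\cL(G)$
by its dual and interchanges $j_x$ with $m_x$. This is what we mean
whenever we appeal to duality.

We say that $G$ is {\it reduced} if there is no edge $x\to y$, with
$x\neq y$, for which $\Out(x)\subseteq\Out(y)$ or
$\In(y)\subseteq\In(x)$. Either inclusion would force $y\to x$, so only
cycles of length two need to be examined. In a reduced graph, we write
$x\Rightarrow y$ if $x\neq y$, $x\to y$, and the following two conditions
hold:

(i) There is no $w$ with $w\to y$ and $\Out(w)\subsetneq\Out(x)$.

(ii) There is no $w$ with $x\to w$ and $\In(w)\subsetneq\In(y)$.

\begin{lemma} The graph $G$ is reduced if and only if $x\mapsto j_x$ and
$x\mapsto m_x$ are bijections onto the join-irreducibles and the
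meet-irreducibles of $\cL(G)$, and $j_x\mapsto m_x$ is a pairing. In that
case, $\cL(G)$ is uniquely paired if and only if the relation
$\Rightarrow$ has no cycle.
\end{lemma}

\begin{proof} Suppose that $G$ is reduced. Then the $j_x$ are distinct.
If $j_w<j_x$ then $w\not\to x$, so every element strictly below $j_x$
lies below $m_x$. Hence $j_x$ is join-irreducible and
$(j_x)_*=j_x\wedge m_x$. Every join-irreducible is of this form, since
the $j_x$ generate $\cL(G)$ under joins. The dual statements also hold,
so $j_x\mapsto m_x$ is a pairing.

For the converse, if $x\neq y$ and $\Out(x)\subseteq\Out(y)$, then
$j_x\leq (j_y)_*\leq m_y$, so $x\not\to y$. The other condition is dual.

Condition (i) says that $(j_x)_*\leq m_y$, and (ii) says that
$j_x\leq m_y^*$. So for $x\neq y$, we have $x\Rightarrow y$ exactly when
$j_x$ and $m_y$ are matched. A second pairing is therefore the same thing
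as a nonempty set of disjoint cycles of $\Rightarrow$.
\end{proof}

We call a vertex $v$ {\it transitive} if $u\to v\to w$ implies $u\to w$.
Sources and sinks are transitive, and a transitive vertex remains so in
any induced subgraph which contains it.

\begin{lemma} If $G$ is reduced, the prime pairs of $\cL(G)$ are the
pairs $(j_v,m_v)$ with $v$ transitive.
\end{lemma}

\begin{proof} The pair $(j_v,m_v)$ is prime if and only if every element
containing $v$ contains $\Out(v)$, which is to say that $v$ is
transitive. If $(j,m)$ is any prime pair, then $j$ is join-irreducible,
say $j=j_v$, and $m$ is the largest element not above $j_v$. Since
$j_v\not\leq m_v$ and $j_v\leq m_v^*$, we have $m=m_v$.
\end{proof}

For $S\leq T$ in $\cL(G)$, the set of {\it labels} of $[S,T]$ is
$$Z(S,T)=\{x\mid j_x\leq T,\ S\leq m_x\}
=\{x\mid x\notin S,\ \Out(x)\subseteq T\}.$$
We call $G[Z(S,T)]$ the {\it section} of $G$ belonging to $[S,T]$. The
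graph $G$ is itself a section. A label of a subinterval of $[S,T]$ is a
label of $[S,T]$. If $x$ is a label of a cover $S\lessdot T$, then
$T=S\vee j_x$ and $S=T\wedge m_x$. The labels of the covers above $S$
will be called the {\it upper labels} of $S$, and {\it lower labels} are
defined dually.

Write $Z=Z(S,T)$. We say that $[S,T]$ is {\it compatible} if $G[Z]$ is
reduced and $U\mapsto U\cap Z$ is an isomorphism from $[S,T]$ to
$\cL(G[Z])$. By Proposition 1 and Lemma 1, it is equivalent to ask that
$x\mapsto S\vee j_x$ and $x\mapsto T\wedge m_x$ be bijections from $Z$
onto the join-irreducibles and meet-irreducibles of $[S,T]$, and that
$S\vee j_x\mapsto T\wedge m_x$ be a pairing. The latter is the form in
which the condition appears in [DW]. Whenever $U\mapsto U\cap Z$ is an
isomorphism, it preserves the labels of subintervals, because for
$x\in Z$ and $U\in[S,T]$ we have $j_x\leq U$ if and only if
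$S\vee j_x\leq U$.

\begin{definition}[{[DW]}] Let $L=\cL(G)$ be a uniquely paired lattice
with Galois graph $G$. It is {\it compatibly dismantlable} if it has only
one element, or if it has a prime pair $(j,m)$ such that $[\zeroh,m]$ and
$[j,\oneh]$ are compatible and are themselves compatibly dismantlable. It
is {\it semidistrim} if, in addition, the upper labels of each element
form an independent set of $G$, and so do the lower labels.
\end{definition}

We will use the following results of Defant and Williams. Part (b) is
[DW, Theorem 7.8].

\begin{proposition}[{[DW]}]
\textup{(a)} Semidistributive lattices and trim lattices are semidistrim.

\textup{(b)} Every interval of a semidistrim lattice is compatible and
semidistrim.

\textup{(c)} In a semidistrim lattice, the map sending an element to its
set of upper labels is a bijection onto the independent sets of the
Galois graph. The same is true for lower labels.
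\end{proposition}

By (c), there is a permutation of the lattice which sends $S$ to the
element whose upper labels are the lower labels of $S$. This permutation
is {\it rowmotion}.

\section{The Galois graphs of trim lattices}

A lattice is {\it extremal} if, for some $n$, it has $n$
join-irreducibles, $n$ meet-irreducibles, and a chain of length $n$.
Markowsky showed that the extremal lattices are exactly the lattices
$\cL(G)$ with $G$ acyclic [Ma]. By Lemma 1, such a lattice is uniquely
paired, with Galois graph $G$. An element $X$ is {\it left modular} if
$(S\vee X)\wedge T=S\vee(X\wedge T)$ whenever $S<T$. An extremal lattice
is {\it trim} if it has a chain of maximum length consisting of left
modular elements.

The next lemma is due to Thomas and Williams. We include the short proof,
which uses the fact that in a trim lattice, every element on a chain of
maximum length is left modular [Th, Lemma 5].

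\begin{lemma}[{[TW1]}] Let $G$ be acyclic. Then $\cL(G)$ is trim if and
only if every interval $[S,T]$ with $S<T$ has a label.
\end{lemma}

\begin{proof} Number the vertices $1,\dots,n$ so that $x\to y$ implies
$x\geq y$. The sets $X_i=\{1,\dots,i\}$, for $0\leq i\leq n$, form a
chain of maximum length. So $\cL(G)$ is trim if and only if every $X_i$
is left modular.

An element $X$ fails to be left modular exactly when there are $S<T$ with
$S\vee X=T\vee X$ and $S\wedge X=T\wedge X$. Indeed, such a pair violates
the defining identity; and if $S'<T'$ violates it, we can take
$S=S'\vee(X\wedge T')$ and $T=(S'\vee X)\wedge T'$.

Suppose that $x$ is a label of $[S,T]$. If $x\leq i$, then $x$ belongs to
$T\wedge X_i$ but not to $S\wedge X_i$. If $x>i$, it belongs to
$T\vee X_i$ but not to $S\vee X_i$. So if every nontrivial interval has a
label, each $X_i$ is left modular.

Otherwise, some cover $S\lessdot T$ has no label. Let $i$ be the largest
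element of $T\setminus S$, so that $S\vee X_i=T\vee X_i$. If
$S\wedge X_i\neq T\wedge X_i$, there is some $x\leq i$ with $\Out(x)$
contained in $T$ but not in $S$. Then $T=S\cup\Out(x)$, so $x\to i$, and
hence $x=i$. This makes $i$ a label, which is impossible. Therefore $X_i$
is not left modular.
\end{proof}

Lemma 3 may require us to examine exponentially many intervals. The
following theorem shows that a few of them suffice. An {\it induced path}
$w\to x\to y\to z$ consists of four distinct vertices with no edges
between them other than the three shown.

\begin{theorem} A graph is the Galois graph of a trim lattice if and only
if it is acyclic and, for every induced path $w\to x\to y\to z$, there is
a vertex $u$ such that
$$u\to y,\qquad w\not\to u,\qquad \Out(u)\subseteq\Out(w)\cup\Out(x).$$
In particular, an acyclic graph with no induced path on four vertices is
the Galois graph of a trim lattice.
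\end{theorem}

\begin{proof} Suppose that $\cL(G)$ is trim, and take an induced path as
in the statement. Follow a maximal chain from $\Out(w)$ to
$\Out(w)\cup\Out(x)$. The vertex $y$ enters at some cover of this chain,
and by Lemma 3 this cover has a label $u$. This vertex has the three
required properties.

Conversely, suppose that $G$ is acyclic and satisfies the condition, but
that $[S,T]$ has no label for some $S<T$. Number the vertices as in the
proof of Lemma 3. Let $x$ be the smallest vertex such that $\Out(x)$ is
contained in $T$ but not in $S$. Since $x$ is not a label, $x\in S$, so
there is some $w$ with $x\in\Out(w)\subseteq S$. Choose
$y\in\Out(x)\setminus S$. Since $y$ is not a label, there is some
$z\in\Out(y)\setminus T$.

Now $w\to x\to y\to z$ is an induced path. Let $u$ be the vertex provided
by the condition. Then $\Out(u)$ is contained in $T$, and it is not
contained in $S$, since it includes $y$. Moreover, $u$ lies in
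$\Out(x)\setminus\Out(w)$, so $u<x$. This contradicts the choice of $x$.
By Lemma 3, $\cL(G)$ is trim.
\end{proof}

\begin{remark} Thomas and Williams also associate to an acyclic graph $G$
a partial order on its independent sets, which is a lattice precisely
when $\cL(G)$ is trim [TW2]. Theorem 1 therefore gives a polynomial-time
test for whether this independence poset is a lattice.
\end{remark}

\section{Coherent graphs}

We now remove the recursion from the definition of a semidistrim lattice.

\begin{definition} A graph $G$ is {\it coherent} if it satisfies the
following conditions:

(C1) Every interval $[S,T]$ of $\cL(G)$ with $S<T$ has a label.

(C2) Every section of $G$ is reduced.

(C3) The relation $\Rightarrow$ on $G$ has no cycle.

(C4) The upper labels of each element of $\cL(G)$ form an independent
set, and so do the lower labels.
\end{definition}

Each of these conditions is self-dual.

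\begin{lemma} \textup{(a)} If $G$ satisfies \textup{(C1)}, then
$U\mapsto U\cap Z(S,T)$ is an isomorphism from $[S,T]$ to
$\cL(G[Z(S,T)])$ for all $S\leq T$.

\textup{(b)} If $G$ satisfies \textup{(C1)} and \textup{(C2)}, then every
interval is compatible, and $S\lessdot T$ if and only if $[S,T]$ has
exactly one label.

\textup{(c)} Every section of a coherent graph is coherent.
\end{lemma}

\begin{proof} Write $Z=Z(S,T)$. By following a maximal chain from $S$ to
$U$, we see that every $U\in[S,T]$ is the union of $S$ and the sets
$\Out(x)$ with $x\in Z(S,U)$. Since $S$ is disjoint from $Z$, it follows
that $U\mapsto U\cap Z$ is an order-preserving map onto $\cL(G[Z])$. If
$U\not\leq U'$ in $[S,T]$, then a label of $[U',U\cup U']$ belongs to $Z$
and to $U\setminus U'$. So the map is an isomorphism. This proves (a),
and (b) follows from (a) and Lemma 1.

The isomorphism preserves labels, so every section of $G[Z]$ is a section
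of $G$, and $G[Z]$ inherits (C1), (C2) and (C4). For (C3), we show that
$x\Rightarrow y$ in $G[Z]$ implies $x\Rightarrow y$ in $G$. Suppose that
condition (i) fails in $G$, so that $w\to y$ and
$\Out(w)\subsetneq\Out(x)$ for some $w$. Since $G$ is reduced,
$x\notin\Out(w)$. The element $U=S\cup\Out(w)$ of $[S,T]$ contains $y$,
so there is some $u\in Z(S,U)$ with $u\to y$. Now
$$\Out(u)\cap Z\subseteq\Out(w)\cap Z\subsetneq\Out(x)\cap Z,$$
so (i) fails in $G[Z]$ too. Condition (ii) is handled dually.
\end{proof}

\begin{theorem} A graph is the Galois graph of a semidistrim lattice if
and only if it is coherent and each of its nonempty sections has a
transitive vertex.
\end{theorem}

\begin{proof} Let $G$ be the Galois graph of a semidistrim lattice.
Conditions (C3) and (C4) hold by Lemma 1 and the definition. By
Proposition 2(b), every interval is compatible, which gives (C1) and
(C2). Every nontrivial interval is also semidistrim, so it has a prime
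pair, and its section has a transitive vertex by Lemma 2.

For the converse, we induct on the number of vertices, the empty graph
being trivial. By Lemma 1, $\cL(G)$ is uniquely paired with Galois graph
$G$. A transitive vertex $v$ gives a prime pair $(j_v,m_v)$. By Lemma 4,
the intervals $[\zeroh,m_v]$ and $[j_v,\oneh]$ are compatible, and their
sections satisfy the hypotheses of the theorem. Neither section contains
$v$, so both intervals are semidistrim by induction. Thus $\cL(G)$ is
compatibly dismantlable, and by (C4) it is semidistrim.
\end{proof}

We will build coherent graphs with the following construction, which is
the interval doubling of Day [Da] expressed in terms of graphs. Let $H$
be a graph, and let $J\leq M$ in $\cL(H)$. Form $G$ by adding a vertex
$v$ and, for $x$ and $y$ in $H$, the edges
$$x\to v\quad\text{if } j_x\not\leq M,\qquad\qquad
v\to y\quad\text{if } J\not\leq m_y.$$
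Thus $\Out(v)=J\cup\{v\}$. We say that $G$ is obtained from $H$ by
{\it doubling} $[J,M]$. The construction is self-dual.

\begin{lemma} With the above notation, $\pi(U)=U\setminus\{v\}$ is a
surjective lattice homomorphism from $\cL(G)$ to $\cL(H)$. Its fibres
over $[J,M]$ have two elements, and its other fibres have one. If $H$ is
coherent, then so is $G$.
\end{lemma}

\begin{proof} The elements of $\cL(G)$ are the sets $U$ with $U\leq M$,
together with the sets $U\cup\{v\}$ with $U\not\leq M$ or $U\geq J$,
where $U\in\cL(H)$. This describes the fibres, and $\pi$ clearly
preserves joins. Let $\lambda(U)$ be the least element of the fibre over
$U$. Then $\lambda(U)\leq U'$ if and only if $U\leq\pi(U')$. So $\pi$ has
a left adjoint, and it preserves meets.

For $x$ in $H$, we have $\Out_G(x)=\lambda(\Out_H(x))$. Consequently,
\begin{equation}
\Out_G(x)\subseteq U'\quad\Longleftrightarrow\quad
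\Out_H(x)\subseteq\pi(U').
\end{equation}
It follows that the labels of $[S,T]$ other than $v$ are exactly the
labels of $[\pi(S),\pi(T)]$. Now assume that $H$ is coherent.

(C1). Let $S<T$. If $\pi(S)<\pi(T)$, we use (C1) for $H$. Otherwise,
$T=S\cup\{v\}$ and $J\leq S$, so $v$ is a label.

(C2). A section of $G$ which omits $v$ is a section of $H$. If $v$ is a
label of $[S,T]$, then $\pi(S)\leq M$ and $J\leq\pi(T)$. In that case,
the section of $[S,T]$ is obtained from the section of $[\pi(S),\pi(T)]$
by doubling $[\pi(S)\vee J,\pi(T)\wedge M]$. So it is enough to check
that $G$ is reduced whenever $H$ is.

Suppose that $x\to y$, $x\neq y$ and $\Out_G(x)\subseteq\Out_G(y)$. One
of $x$ and $y$ must be $v$. If $y=v$, then $j_x\leq J\leq M$ in $\cL(H)$,
contrary to $x\to v$. If $x=v$, then $J\leq j_y$ and $J\not\leq m_y$ in
$\cL(H)$, so $J=j_y$. Hence $y\not\to v$, contrary to
$v\in\Out_G(v)\subseteq\Out_G(y)$. The other half of the condition is
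dual.

(C3). By (1) and its dual, if $x$ and $y$ are in $H$ and
$x\Rightarrow y$ in $G$, then $x\Rightarrow y$ in $H$. Also,
$v\Rightarrow y$ never holds. Indeed, if $y\in J$, there is some $w$ with
$y\in\Out_H(w)\subseteq J$. Since $J\leq M$, we have $w\not\to v$, and so
$\Out_G(w)\subsetneq\Out_G(v)$, which violates (i).

(C4). By Lemma 4(b), the upper labels of $S$ other than $v$ are upper
labels of $\pi(S)$, so they are independent. Suppose that $v$ is an upper
label of $S$. Then the cover which it labels is collapsed by $\pi$, so it
is $S\lessdot S\cup\{v\}$, and $J\subseteq S$. Let $x$ be another upper
label of $S$. Since $x\notin J$, we have $v\not\to x$. If $x\to v$, then
$S\cup\{v\}$ lies strictly between $S$ and $S\cup\Out(x)$, which is
impossible. Lower labels are handled dually.
\end{proof}

\section{Quotients}

We begin with the properties which every quotient retains.

\begin{theorem} Let $G$ be coherent, and let $\pi:\cL(G)\to L'$ be a
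surjective lattice homomorphism. Let $W$ be the set of vertices $x$ such
that $\pi(j_x)\neq\pi((j_x)_*)$. Then $L'\cong\cL(G[W])$, and $G[W]$ is
coherent.

If $\cL(G)$ is semidistrim, then upper labels and lower labels each give
a bijection from $L'$ to the independent sets of $G[W]$. In particular,
rowmotion is defined on $L'$.
\end{theorem}

\begin{proof} If the cover $S\lessdot T$ has label $x$, then
$$S\vee j_x=T,\quad S\wedge j_x=(j_x)_*,\quad
T\wedge m_x=S,\quad T\vee m_x=m_x^*.$$
So $\pi$ collapses this cover if and only if $x\notin W$, and the same is
true of the cover $m_x\lessdot m_x^*$. For $x\in W$ and any $U$, we claim
that
\begin{equation}
\pi(j_x)\leq\pi(U)\iff j_x\leq U,\qquad
\pi(U)\leq\pi(m_x)\iff U\leq m_x.
\end{equation}
Indeed, if $j_x\not\leq U$, then $j_x\wedge U\leq(j_x)_*$, so
$\pi(j_x)\wedge\pi(U)<\pi(j_x)$. The second statement is dual.

Following a maximal chain from $\zeroh$ to $U$ shows that $\pi(U)$ is a
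join of elements $\pi(j_x)$ with $x\in W$. Dually, it is a meet of
elements $\pi(m_x)$ with $x\in W$. By (2) and Proposition 1, we may
identify $L'$ with $\cL(G[W])$. Every interval of $L'$ has the form
$[\pi(S),\pi(T)]$ with $S\leq T$, and by (2) its set of labels is
$Z(S,T)\cap W$.

If $\pi(S)<\pi(T)$, some cover in $[S,T]$ is not collapsed, which gives
(C1). For $x,y\in Z(S,T)\cap W$, we see from (2) that
$\pi(S\vee j_x)\leq\pi(S\vee j_y)$ if and only if
$S\vee j_x\leq S\vee j_y$. By Lemma 4(a), this says that
$\Out(x)\subseteq\Out(y)$ holds in the section of $[\pi(S),\pi(T)]$ if
and only if it holds in the section of $[S,T]$. Together with its dual,
this gives (C2).

For $x\in W$, the element covered by $\pi(j_x)$ is
$\pi(j_x)\wedge\pi(m_x)=\pi((j_x)_*)$, and dually the element covering
$\pi(m_x)$ is $\pi(m_x^*)$. By (2), the relation $\Rightarrow$ on $G[W]$
is the restriction of the relation $\Rightarrow$ on $G$. This gives (C3).

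An element $S$ is the top of its fibre if and only if all its upper
labels lie in $W$. Let $S$ be such an element. By Lemma 4(b), each cover
above $S$ maps to a cover above $\pi(S)$ with the same label. Every cover
above $\pi(S)$ arises in this way: its top is $\pi(T)$ for some $T>S$,
and we may take any $T'$ with $S\lessdot T'\leq T$. So $S$ and $\pi(S)$
have the same upper labels. This and its dual give (C4). Combined with
Proposition 2(c), they also give the last assertions of the theorem.
\end{proof}

\begin{corollary} A quotient of a semidistrim lattice $L$ is semidistrim
if and only if each of its nontrivial intervals has a prime pair. If each
nontrivial interval of $L$ has a join-prime atom, then every quotient of
$L$ is semidistrim.
\end{corollary}

\begin{proof} The first statement follows from Theorems 2 and 3 and Lemma
2. For the second, write a nontrivial interval of the quotient as
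$[\pi(S),\pi(T)]$, with $S<T$ and $S$ the top of its fibre. A join-prime
atom of $[S,T]$ has the form $S\vee j_v$, where $v$ is transitive in the
section of $[S,T]$. As $v$ is an upper label of $S$, it lies in $W$. So
it is a transitive vertex of the section of $[\pi(S),\pi(T)]$.
\end{proof}

The second statement explains the two known cases. Every atom of a
semidistributive lattice is join-prime. Every interval of a trim lattice
is trim [Th, Theorem 1], and a sink of its Galois graph gives a
join-prime atom. A counterexample must therefore have an interval in
which no atom is join-prime.

\begin{theorem} There is a semidistrim lattice which has a nontrivial
quotient with no prime pair. In particular, a quotient of a semidistrim
lattice need not be semidistrim.
\end{theorem}

\begin{proof} We glue two trim lattices along a common interval, in the
manner of Hall and Dilworth [HD], so that each destroys the prime pairs
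of the other. Doubling the common interval will pull the two lattices
apart again.

Let $A=\{a,b,c,d\}$, $B=\{p,q,r,s\}$ and $A'=\{a',b',c',d'\}$. Let $G$ be
the graph on $A\cup B\cup A'\cup\{v\}$ given by the following table.
$$\begin{array}{c|l@{\qquad}c|l@{\qquad}c|l}
x&\Out(x)&x&\Out(x)&x&\Out(x)\\ \hline
a&a,b,c,d          &p&p,r,s,a,b,d,b'  &a'&a',r,v,A\\
b&b,q,r,s,b',c',d' &q&q,r,s,d,b',c',d'&b'&b',a',r,v,A\\
c&c,s,b'           &r&r,c             &c'&c',a',p,v,A\\
d&d,s,b'           &s&s,b'            &d'&d',a',r,s,v,A\\
 &                 & &                &v &v,A
\end{array}$$
Let $\sigma$ be the involution which interchanges each element of $A$
with its primed copy, interchanges $p$ with $r$ and $q$ with $s$, and
fixes $v$. One reads from the table that $x\to y$ if and only if
$\sigma(y)\to\sigma(x)$. So $\sigma$ allows us to pass from any statement
about $G$ to its dual. Put
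$$G_-=G[A\cup B],\qquad G_+=G[B\cup A'],\qquad
H=G[A\cup B\cup A'],$$
and note that $\sigma$ interchanges $G_-$ and $G_+$.

\begin{lemma} The graphs $G_-$ and $G_+$ are Galois graphs of trim
lattices. The graph $H$ has no transitive vertex.
\end{lemma}

\begin{proof} Every edge of $G_-$ goes forward in the order
$p,a,b,q,r,c,d,s$, so $G_-$ is acyclic. The paths $w\to x\to y\to z$ in
$G_-$ with $w\not\to y$ and $x\not\to z$ are
$$pacs,\quad pbqd,\quad abqd,\quad abrc,\quad prcs,\quad brcs,\quad
qrcs.$$
In each of them $w\to z$. So $G_-$ has no induced path on four vertices,
and by symmetry neither does $G_+$. Theorem 1 applies to both.

In each of the paths
$$pac,\quad abq,\quad acs,\quad ads,\quad bqd,\quad prc,$$
there is no edge from the first vertex to the last. Hence none of
$a,b,c,d,q,r$ is transitive in $H$. Applying $\sigma$ deals with the
other six vertices.
\end{proof}

\begin{lemma} The lattice $\cL(G)$ is uniquely paired, with Galois graph
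$G$.
\end{lemma}

\begin{proof} The cycles of length two in $G$ join $b$ to each of
$b',c',d'$, and join $b'$ to each of $c,d$. Let $x\in A$ and $y\in A'$
form such a cycle. Then $v\in\Out(y)\setminus\Out(x)$. Also,
$\Out(x)\setminus\Out(y)$ contains $q$ if $x=b$, and contains $s$ if $x$
is $c$ or $d$. Together with the dual statements, this shows that $G$ is
reduced.

Next, observe that
\begin{gather*}
\Out(v)\setminus\{v\}=\Out(a),\qquad
\Out(a')\setminus\{a'\}=\Out(v)\cup\Out(r),\\
\Out(b')\setminus\{b'\}=\Out(a').
\end{gather*}
By condition (i), $x\Rightarrow y$ never holds when $x$ is $v$, $a'$ or
$b'$. Similarly,
$$\In(c')\setminus\{c'\}=\In(d')\setminus\{d'\}=\In(q).$$
By condition (ii), $x\Rightarrow y$ never holds when $y$ is $c'$ or $d'$.
A cycle of $\Rightarrow$ would therefore lie in $G_-$, which is acyclic.
The lemma now follows from Lemma 1.
\end{proof}

\begin{lemma} The lattice $\cL(G)$ is semidistrim. \end{lemma}

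\begin{proof} We have $\In(v)=A'\cup\{v\}$ and $\Out(v)=A\cup\{v\}$, and
there is an edge from every vertex of $A'$ to every vertex of $A$. So $v$
is transitive, and $(j_v,m_v)$ is a prime pair.

The section of $[\zeroh,m_v]$ is $G_-$, and the elements of this interval
are the unions of sets $\Out(x)$ with $x\in A\cup B$. According to the
table, such a union never contains $a'$ or $v$; it contains $b'$ exactly
when it contains $s$; and it contains each of $c'$ and $d'$ exactly when
it contains $q$. Hence intersecting with $A\cup B$ is an isomorphism from
$[\zeroh,m_v]$ to $\cL(G_-)$, and the interval is compatible. It is trim
by Lemma 6, and so it is semidistrim. By symmetry, $[j_v,\oneh]$ is also
compatible and semidistrim. This shows that $\cL(G)$ is compatibly
dismantlable.

It remains to check independence. By symmetry, it is enough to consider
an element $S\leq m_v$. Its lower labels are independent, as are the
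labels of the covers above $S$ which stay in $[\zeroh,m_v]$, because
$\cL(G_-)$ is semidistrim. The only other possible cover is
$S\lessdot S\cup\Out(v)$. If this is a cover, then $S\cup\Out(a)$, which
does not contain $v$, must equal $S$. So $A\subseteq S$, the only label
of this cover is $v$, and all the other upper labels of $S$ lie in $B$.
There is no edge between $v$ and $B$ in either direction.
\end{proof}

Finally, in $H$ we have $\Out(a)=A$, $\In(a')=A'$ and $a\not\to a'$. So
$G$ is obtained from $H$ by doubling $[j_a,m_{a'}]$. By Lemma 5, $\cL(H)$
is a quotient of $\cL(G)$, and the collapsed covers are those labelled
$v$. By Theorems 2 and 3, $H$ is coherent, and in particular reduced. By
Lemmas 2 and 6, $\cL(H)$ has no prime pair. Theorem 4 is proved.
\end{proof}

\begin{remark} The graph $G_-$ has $1+8+11+3=23$ independent sets, so
$\cL(G)$ has $46$ elements. The doubled interval is isomorphic to
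$\cL(G[B])$, which has $7$ elements, so $\cL(H)$ has $39$. By Theorem 3,
$\cL(H)$ carries a rowmotion operator, even though it is not semidistrim.
\end{remark}

\section{Recognizing semidistrim lattices from their graphs}

Theorem 2 asks for a transitive vertex in every section, and there may be
exponentially many sections. We now show that, unlike in the trim case,
this difficulty is inherent. The idea is to hide the graph $H$ of Theorem
4 inside a larger graph, so that it occurs as a section only if a given
formula is satisfiable.

\begin{theorem} The problem of deciding whether a given graph is the
Galois graph of a semidistrim lattice is coNP-complete. It remains so if
the graph is known to be coherent.
\end{theorem}

\begin{proof} We first show that the problem is in coNP. Whether a set of
vertices belongs to $\cL(G)$ can be checked in polynomial time, as can
whether one element covers another. By Theorem 2, a negative answer is
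certified by one of the following: a nontrivial interval with no label; a
nonempty section which is not reduced or has no transitive vertex; a
cycle of $\Rightarrow$; or two adjacent vertices which are both upper
labels, or both lower labels, of one element. Each of these can be
verified in polynomial time.

For hardness, we reduce from satisfiability [Co]. Let $\phi$ be a formula
in conjunctive normal form. For each literal $\ell$, take two vertices
$t_\ell$ and $f_\ell$, with an edge $t_\ell\to f_{\neg\ell}$. The
resulting graph $K$ is the Galois graph of a trim lattice by Theorem 1,
so it is coherent. A disjoint union of coherent graphs is coherent,
since its lattice is the product of their lattices and its sections are
disjoint unions of their sections. So the disjoint union of $H$ and $K$
is coherent.

To this union we add a vertex $v_\xi$ for each variable $\xi$, and a
vertex $v_\gamma$ for each clause $\gamma$, with the following
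neighbours:
\begin{align*}
\In(v_\xi)&=\{v_\xi\}\cup A'\cup\{t_\xi,t_{\neg\xi}\},&
\Out(v_\xi)&=\{v_\xi\}\cup A,\\
\In(v_\gamma)&=\{v_\gamma\}\cup A',&
\Out(v_\gamma)&=\{v_\gamma\}\cup A\cup\{f_\ell\mid\ell\in\gamma\}.
\end{align*}
We call these the {\it new} vertices, and we call the resulting graph
$G_\phi$.

Add the new vertices one at a time. At every stage, $\Out(a)=A$,
$\In(a')=A'$, each $t_\ell$ is a source, and each $f_\ell$ is a sink. So
adding $v_\xi$ doubles the interval
$[j_a,\ m_{a'}\wedge m_{t_\xi}\wedge m_{t_{\neg\xi}}]$, and adding
$v_\gamma$ doubles the interval
$[j_a\vee\bigvee_{\ell\in\gamma}j_{f_\ell},\ m_{a'}]$. By Lemma 5,
$G_\phi$ is coherent. In view of Theorem 2, it is enough to prove that
$G_\phi$ has a nonempty section with no transitive vertex if and only if
$\phi$ is satisfiable.

Suppose that we have a satisfying assignment. Let $S$ be the union of the
sets $\Out(t_\ell)$ over the true literals $\ell$. It contains every
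$v_\xi$, and it contains $f_\ell$ exactly when $\ell$ is false. Let $T$
be the union of $S$ and the sets $\Out(x)$ for $x$ in $H$. Then
$T\setminus S$ consists of the vertices of $H$ and the vertices
$v_\gamma$. Every clause $\gamma$ contains a true literal $\ell$, and
$f_\ell\notin T$, so $v_\gamma$ is not a label of $[S,T]$. The section of
$[S,T]$ is therefore $H$, which has no transitive vertex.

Conversely, suppose that $Z=Z(S,T)$ is nonempty and that $G_\phi[Z]$ has
no transitive vertex. Then $Z$ contains no $t_\ell$ or $f_\ell$, as these
are sources and sinks. It follows that $Z$ contains no new vertex either.
Indeed, within $Z$, the other edges at such a vertex would come from $A'$
or go to $A$, which would make it transitive. So $Z$ lies in $H$. Since
$G_-$ and $G_+$ are acyclic, $Z$ meets both $A$ and $A'$.

Because $Z$ meets $A'$, the set $T$ contains $A$ and all the new
vertices. Because $Z$ meets $A$, we have $A\not\subseteq S$. So $S$ does
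not contain $\Out(x)$ for any $x$ which is new or lies in $A'$.

For each variable $\xi$, we have $\Out(v_\xi)\subseteq T$ and
$v_\xi\notin Z$, and hence $v_\xi\in S$. By the previous paragraph, $S$
must contain $\Out(t_\xi)$ or $\Out(t_{\neg\xi})$. Choose a literal
$\ell\in\{\xi,\neg\xi\}$ with $\Out(t_\ell)\subseteq S$, and declare it
true. Under this assignment, $f_\ell\in S$ for every false literal
$\ell$.

Now let $\gamma$ be a clause. Again by the same paragraph,
$v_\gamma\notin S$. Since $v_\gamma\notin Z$, the set $\Out(v_\gamma)$ is
not contained in $T$. So $f_\ell\notin T$ for some $\ell\in\gamma$, and
this literal is true. The assignment satisfies $\phi$.
\end{proof}

The Galois graphs of distributive, extremal and semidistributive lattices
are each described by the existence of a structure which is easy to
verify: a partial order, an ordering of the vertices, or a two-acyclic
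factorization system [RST]. Theorem 5 shows that a description of this
kind for semidistrim lattices would imply $\mathrm{NP}=\mathrm{coNP}$.

\subsection*{Questions about coherent graphs}
The lattices of coherent graphs include the semidistrim lattices, and
they are closed under products, intervals, quotients and doubling of
intervals. The graphs used in the proof of Theorem 5 are all coherent, so
that proof leaves the following question open.

\begin{question} Can coherence be tested in polynomial time?
\end{question}

\begin{question} If $G$ is coherent, must $\cL(G)$ be a quotient of a
semidistrim lattice?
\end{question}

By Theorem 3, a positive answer to Question 2 would define rowmotion on
the lattice of every coherent graph.

\end{document}
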